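\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathsf K}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\title{Extremes of sticky Brownian motions with arbitrary interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the rightmost of $N$ sticky Brownian motions for an arbitrary characteristic measure, where no exact formula is available. Up to an explicit drift and error, the maximum is always dominated by the largest eigenvalue of a GUE matrix. For a class of interactions containing the erosion flows, this bound is attained in the strongly sticky limit: the maximum converges to the top eigenvalue of an $n\times n$ GUE matrix, and to the Tracy-Widom law when $n$ grows. For every interaction we prove an almost sure quenched large deviation principle and determine the expected maximum up to universal constants, for all $N$ and all times. For erosion flows the maximum is asymptotic to $\sqrt{8t\log N/\log\log N}$. We also give flows whose maximum is Gaussian, and a flow whose maximum has no limit law.
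\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Sticky Brownian motions move independently while they are apart and spend a positive amount of time together when they meet. Howitt and Warren \cite{HW09a} showed that a consistent family of such motions is associated with every finite measure $\nu$ on $[0,1]$. The particles may also be viewed as independent diffusions in a common random environment, described by a stochastic flow of kernels \cite{LR04,SSS14}.

When $\nu$ is a multiple of Lebesgue measure, the model is a limit of the exactly solvable beta random walk \cite{BC17}. For this case Barraquand and Rychnovsky \cite{BR20} computed the quenched large deviation rate function and proved that the rightmost of $e^{ct}$ particles has Tracy-Widom fluctuations, for $c$ above a threshold. They predicted that the fluctuations are the same for general $\nu$ under mild assumptions, and that the large deviation principle holds almost surely.

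For other $\nu$ much less is known. Das, Drillick and Parekh \cite{DDP24} obtained the Kardar-Parisi-Zhang (KPZ) equation at distance $t^{3/4}$, a regime that sees $\nu$ only through its total mass. Schertzer, Sun and Swart \cite{SSS14} identified the flows that spread at finite speed. Recent preprints of Armstrong and of Bou-Rabee, Yang and Zhang, described in \cite{KSZ26}, announce KPZ universality for planar first and last passage percolation, but they do not concern stochastic flows.

This paper treats the far tail for every $\nu$. The mechanism is the following. Suppose that about one particle in $m$ is able to leave a cluster to the right. Then $m^n$ particles suffice to do this $n$ times in a row, and the best use of these $n$ moves is a Brownian last passage problem, whose value is a GUE eigenvalue. We turn this picture into an upper and a lower bound that hold for all parameters. They always agree up to a constant factor. For some interactions they agree to leading order, or even at the scale of the fluctuations.

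We do not prove the Tracy-Widom conjecture of \cite{BR20} for a fixed $\nu$ at a fixed velocity, and that problem remains open. The Tracy-Widom limit obtained here for non-uniform $\nu$ holds in a different regime, that of strong stickiness or short time.

\subsection{Definitions}

Throughout, $\nu$ is a nonzero finite measure on $[0,1]$. For integers $k\ge1$ set
\begin{equation}\label{eq:beta}
\beta(k)=\beta_\nu(k)=2\int\sum_{j=0}^{k-2}(1-q)^j\,\nu(dq).
\end{equation}
This function is nondecreasing and concave, with $\beta(1)=0$, $\beta(2)>0$ and $\beta(\infty)=2\int\nu(dq)/q\in(0,\infty]$.

\begin{definition}[{\cite{HW09a}, \cite[Theorem 5.3]{SSS17}}]\label{def:sticky}
Sticky Brownian motions with characteristic measure $\nu$ are continuous martingales $X_1,X_2,\dots$, started at $0$, with the following two properties.
\begin{itemize}
\item[(i)] $\langle X_i,X_j\rangle_t=\int_0^t\one_{X_i(s)=X_j(s)}\,ds$.
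\item[(ii)] For each finite set $\Delta$ of indices, $\max_{i\in\Delta}X_i(t)-\int_0^t\beta(k_\Delta(s))\,ds$ is a martingale. Here $k_\Delta(s)$ is the number of indices in $\Delta$ at which the maximum is attained at time $s$.
\end{itemize}
Their law exists, is unique and is exchangeable.
\end{definition}

We write $M_N(t)=\max_{i\le N}X_i(t)$ and $k_N=k_{\{1,\dots,N\}}$. By de Finetti's theorem the paths are conditionally independent with a common random law $\mathsf P$, the quenched law. We put $\K_t=\mathsf P(X(t)\in\cdot)$, which is the kernel $\K_{0,t}(0,\cdot)$ of the Howitt-Warren flow.

The following examples are useful.
\begin{itemize}
\item The uniform flow of \cite{BR20} has $\nu(dq)=\frac\lambda2dq$ and $\beta(k)=\lambda\sum_{j<k}1/j$.
\item If $\nu(\{0\})>0$, then $\beta(m)\asymp m$ for $m\ge2$. This covers the erosion flows $\nu=a_0\delta_0+a_1\delta_1$ of \cite{HW09b} with $a_0>0$.
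\item If $\nu(dq)\asymp q^{-a}dq$ near $0$ with $0<a<1$, then $\beta(m)\asymp m^a$.
\item If $\nu(dq)\asymp|\log q|^{a-1}dq$ near $0$ with $a>0$, then $\beta(m)\asymp(\log m)^a$.
\end{itemize}

Let $\Lambda_n$ be the largest eigenvalue of an $n\times n$ Hermitian matrix with density proportional to $e^{-\operatorname{tr}H^2/2}$. We use the standard facts
\begin{equation}\label{eq:guefacts}
\E\Lambda_n\le2\sqrt n,\qquad \E\Lambda_n\sim2\sqrt n,\qquad \Var\Lambda_n\le1,
\end{equation}
and the convergence of $n^{1/6}(\Lambda_n-2\sqrt n)$ to the Tracy-Widom law $F_{\rm GUE}$ \cite{TW94}. For paths $f_1,\dots,f_n$ let
\[
\mathcal L_n[f](t)=\max_{0=t_0\le\dots\le t_n=t}\ \sum_{j=1}^n\big(f_j(t_j)-f_j(t_{j-1})\big).
\]
For independent standard Brownian motions $B_j$ one has \cite{Bar01,GTW01}
\begin{equation}\label{eq:blpp}
\mathcal L_n[B](t)\overset{d}{=}\sqrt t\,\Lambda_n .
\end{equation}

\subsection{Results}

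The first result links every sticky interaction to random matrices.

\begin{theorem}\label{th:upper}
For every $\nu$, all integers $N,n\ge1$ and $m\ge2$, and all $t>0$, $x\in\R$,
\[
\P\big(M_N(t)>x\big)\le\P\big(\sqrt t\,\Lambda_n+\beta(m)t>x\big)+3\sqrt{N/m^n}.
\]
\end{theorem}

This bound is attained when $\beta$ grows quickly.

\begin{theorem}\label{th:gue}
Let $\nu$, $t$ and integers $N,n\ge1$, $m,L\ge2$ vary along a sequence in such a way that
\[
L^{n-1}\le N,\qquad \frac N{m^n}\to0,\qquad n^{1/6}\sqrt t\,\beta(m)\to0,\qquad \frac{\sqrt t\,\beta(L)}{n^3}\to\infty .
\]
Then $\sup_x\big|\P(M_N(t)\le x\sqrt t)-\P(\Lambda_n\le x)\big|\to0$.
\end{theorem}

\begin{corollary}\label{cor:gue}
Suppose that $\beta_{\nu_0}(m)\asymp m^a$ for some $a\in(0,1]$. Let $\nu=\kappa\nu_0$, and let $\kappa,t>0$ vary so that $\delta=\kappa\sqrt t\to0$. Put $N=\lfloor\delta^{-s/a}\rfloor$.
\begin{itemize}
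\item[(i)] If $n\ge1$ and $s\in(n-1,n)$ are fixed, then $M_N(t)/\sqrt t$ converges in law to $\Lambda_n$.
\item[(ii)] If $s=n-\frac12$, where $n\to\infty$ and $n\log n=o(\log\delta^{-1})$, then for every $y\in\R$,
\[
\P\Big(n^{1/6}\big(M_N(t)/\sqrt t-2\sqrt n\big)\le y\Big)\to F_{\rm GUE}(y).
\]
\end{itemize}
\end{corollary}

So, as the number of particles increases, the law of the maximum passes through $\Lambda_1,\Lambda_2,\dots$ in turn. Taking $\kappa=1$ gives a statement about one fixed flow at short times.

The next theorem gives the size of the maximum for all parameters.

\begin{theorem}\label{th:order}
There are universal constants $c_0,C_0>0$ such that, for every $\nu$, $t>0$ and $N\ge2$,
\[
c_0\Psi\le\E M_N(t)\le C_0\Psi,\qquad
\Psi=\max_{2\le m\le N}\min\Big\{t\beta(m),\sqrt{\frac{t\log N}{\log m}}\Big\}.
\]
Moreover $\Var M_N(t)\le t$.
\end{theorem}

For example, if $\beta(m)\asymp(\log m)^a$ and $\log N\ge t\ge1$, then
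\[
\E M_N(t)\asymp t^{\frac{a+1}{2a+1}}(\log N)^{\frac a{2a+1}}.
\]
Every exponent of $\log N$ in $(0,\frac12)$ occurs. The uniform flow has exponent $\frac13$, and independent particles have exponent $\frac12$.

We now turn to large deviations.

\begin{theorem}\label{th:ldp}
For every $\nu$ there is a concave nondecreasing function $R$ on $(0,\infty)$, with $R(0+)=0$ and $R(\infty)=\beta(\infty)$, such that for each $c>0$,
\[
t^{-1}M_{\lceil e^{ct}\rceil}(t)\to R(c)\quad\text{almost surely and in }L^1 .
\]
For $0<v<\beta(\infty)$ let $I(v)$ be the unique solution of $R(c)=v$, and for $v>\beta(\infty)$ let $I(v)=\infty$. Almost surely, for all such $v$,
\[
\lim_{t\to\infty}\frac1t\log\K_t([vt,\infty))=-I(v).
\]
\end{theorem}

The analogue for discrete walks is in \cite{RSY13}. For the uniform flow, \cite{BR20} proves convergence in probability for large $v$, with
\begin{equation}\label{eq:J}
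I(v)=\lambda^2J(v/\lambda),\qquad J(x)=\max_{\theta>0}\big\{\tfrac12\psi_2(\theta)+x\psi_1(\theta)\big\},
\end{equation}
where $\psi_1,\psi_2$ are polygamma functions. For two large classes of measures we find the exact growth of $I$.

\begin{theorem}\label{th:sharp}
\begin{itemize}
\item[(i)] Suppose that $\beta(m)=m^{a+o(1)}$ with $a\in(0,1]$. If $t\ge1$ and $t^{-1}\log N\to\infty$, then
\[
M_N(t)\Big/\sqrt{\frac{8a\,t\log N}{\log(t^{-1}\log N)}}\to1\quad\text{in }L^2 .
\]
Moreover $I(v)\sim v^2\log v/(4a)$ as $v\to\infty$.
\item[(ii)] Suppose that $\beta(m)\sim\lambda\log m$ with $\lambda>0$. Then $I(v)\sim4v^3/(27\lambda)$ as $v\to\infty$.
\end{itemize}
\end{theorem}

Part (ii) follows from \eqref{eq:J} and a comparison principle.

\begin{theorem}\label{th:compare}
If $\beta_\nu(k)\le\beta_{\nu'}(k)+\gamma$ for $1\le k\le N$, then $M^\nu_N(t)$ is stochastically dominated by $M_N^{\nu'}(t)+\gamma t$.
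\end{theorem}

Finally, any universality statement for the extremal particle needs a hypothesis on $\nu$.

\begin{theorem}\label{th:fail}
\begin{itemize}
\item[(i)] If $\int(1+|\log q|)\,\nu(dq)/q<\infty$, then for all sufficiently large $c$ the variable $t^{-1/2}\big(M_{\lceil e^{ct}\rceil}(t)-\beta(\infty)t\big)$ converges in law to a standard Gaussian as $t\to\infty$.
\item[(ii)] There is a measure $\nu$ with $\beta(\infty)=\infty$ for which the law of every $\Lambda_n$, as well as $F_{\rm GUE}$, is a subsequential limit of affine rescalings of $M_N(1)$ as $N\to\infty$.
\end{itemize}
\end{theorem}

\subsection{Outline of the proofs}

Section \ref{sec:discrete} introduces random walks in random environment, and proves concentration, a superadditivity estimate and Theorem \ref{th:compare}. Section \ref{sec:upper} proves Theorem \ref{th:upper} by replacing the environment, one site at a time, with a zero temperature model. Section \ref{sec:lower} obtains the lower bounds from the martingale problem, by following the maxima of nested samples of particles. Sections \ref{sec:ldp} and \ref{sec:fluct} combine the two sides.

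Several ingredients come from earlier work. Replacing one variable at a time is Lindeberg's method, and concave order comparisons of partition functions appear in \cite{Jun20}. The zero temperature model is the first passage percolation of Sepp\"al\"ainen \cite{Sep98}. Its diffusive limit is the Brownian web distance of Vet\H o and Vir\'ag \cite{VV23}, who related it to reflected Brownian motions and Brownian last passage percolation; see also \cite{War07}. What is added here is the two-sided comparison of that model with an arbitrary Howitt-Warren flow.

\section{Discrete approximation and comparison between flows}\label{sec:discrete}

\subsection{Random walks in random environment}

Let $(\omega_{s,x})$, indexed by $(s,x)\in\Z^2$ with $s+x$ even, be independent variables with a common law $\mu$ on $[0,1]$. Given $\omega$, a walker at $x$ at time $s$ steps to $x+1$ with probability $\omega_{s,x}$, and to $x-1$ otherwise. Write $K_{s,T}(x,\cdot)$ for the quenched transition probabilities. Write $\mathcal M_N(T)$ for the maximum at time $T$ of $N$ conditionally independent walkers started at $0$.

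A backward induction on $s$ shows that $K_{s,T}(x,[y,\infty))$ is nondecreasing in $x$. We call this property \emph{monotonicity}.

We use the following convergence theorem (\cite{HW09a}, \cite[Theorem 5.3]{SSS17}). Suppose that, as $\e\to0$,
\begin{equation}\label{eq:approx}
\e^{-1}\int(2q-1)\,\mu_\e(dq)\to\gamma,\qquad \e^{-1}q(1-q)\,\mu_\e(dq)\Rightarrow\nu(dq).
\end{equation}
Then any finite number of walkers, with space scaled by $\e$ and time by $\e^2$, converge in law to the processes $X_i(t)+\gamma t$. For fixed $N$ the rescaled maxima are bounded in $L^4$, so their means and variances converge too.

Such laws exist for all $\nu$ and $\gamma$. Let $\nu_\e$ be the image of $\nu$ under the projection onto $[\sqrt\e,1-\sqrt\e]$. Take $\e\nu_\e(dq)/(q(1-q))$, and add atoms at $0$ and $1$ so that the total mass is $1$ and the mean is $(1+\e\gamma)/2$. Unless stated otherwise we take $\gamma=0$.

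\subsection{Concentration and concatenation}

\begin{lemma}\label{lem:conc}
We have $\Var M_N(t)\le t$, and $\P(|M_N(t)-\E M_N(t)|>x)\le2e^{-x^2/2t}$ for $x>0$.
\end{lemma}

\begin{proof}
After averaging over $\omega$, the $N$ walkers form a Markov chain $\vec X(s)$. Let $u_s(\vec x)$ be the expected maximum at time $T$ when the walkers start from $\vec x$ at time $s$. By monotonicity, $u_s$ is nondecreasing in each coordinate. By translation invariance, adding $2$ to all coordinates adds $2$ to $u_s$.

Each walker moves by $\pm1$. Hence, given $\vec X(s)$, the variable $u_{s+1}(\vec X(s+1))$ lies in a fixed interval of length $2$. The martingale $u_s(\vec X(s))$ therefore has increments of variance at most $1$, and the Azuma-Hoeffding inequality applies to it. Now let $\e\to0$.
\end{proof}

Let $H_N$ denote the maximum of $N$ independent exponential variables of mean one. Then $\E H_N\le1+\log N$ and $\Var H_N\le2$, and $H_N-\log N$ is tight. For $h>0$ define the quantile
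\[
Q_T(h)=\max\{y:K_{0,T}(0,[y,\infty))\ge e^{-h}\}.
\]
If $H_N$ is independent of $\omega$, inverse transform sampling gives
\begin{equation}\label{eq:quantile}
\mathcal M_N(T)\overset d=Q_T(H_N).
\end{equation}

\begin{lemma}\label{lem:concat}
Let $t_1+\dots+t_\ell\le t$. Let $H^{(1)},\dots,H^{(\ell)},H_N$ be independent, with $H^{(i)}\overset d=H_{m_i}$. If $\P(\sum_iH^{(i)}>H_N)\le\frac12$, then
\[
\E M_N(t)\ge\sum_{i=1}^\ell\E M_{m_i}(t_i)-4\sqrt t .
\]
\end{lemma}

\begin{proof}
Since $\E M_N(t)$ increases with $t$, we may assume that $\sum t_i=t$. In the discrete model take times $0=s_0<\dots<s_\ell=T$. Put $x_0=0$ and
\[
x_i=\max\{y:K_{s_{i-1},s_i}(x_{i-1},[y,\infty))\ge e^{-H^{(i)}}\}.
\]
By \eqref{eq:quantile}, the increments $x_i-x_{i-1}$ are independent and distributed as $\mathcal M_{m_i}(s_i-s_{i-1})$. In particular $\Var x_\ell\le T$.

By monotonicity, $K_{0,T}(0,[x_\ell,\infty))\ge\exp(-\sum_iH^{(i)})$. So $Q_T(H_N)\ge x_\ell$ with probability at least $\frac12$. Chebyshev's inequality for $x_\ell$ gives
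\[
\P\big(\mathcal M_N(T)\ge\E x_\ell-2\sqrt T\big)\ge\tfrac14 .
\]
Chebyshev's inequality for $\mathcal M_N(T)$ then gives $\E\mathcal M_N(T)\ge\E x_\ell-4\sqrt T$. Let $\e\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:compare}}

We have $(1-q)^k=(1-q)-q(1-q)\sum_{j=0}^{k-2}(1-q)^j$. So \eqref{eq:approx} implies
\[
\int(1-q)^k\,\mu_\e(dq)=\tfrac12-\tfrac\e2\big(\gamma+\beta(k)\big)+o(\e).
\]
Fix $\eta>0$. Let $\mu_\e$ approximate $\nu$ with drift $0$, and let $\mu'_\e$ approximate $\nu'$ with drift $\gamma+\eta$. For small $\e$,
\[
\int(1-q)^kd\mu_\e\ge\int(1-q)^kd\mu'_\e\qquad\text{for all }k\le N.
\]

Put $Z=K_{0,T}(0,[y,\infty))$, so that $\P(\mathcal M_N(T)<y)=\E(1-Z)^N$. Fix all variables but one, $\omega_z$. By monotonicity, $1-Z=a+b(1-\omega_z)$ with $a,b\ge0$. Thus $(1-Z)^N$ is a polynomial in $1-\omega_z$ of degree at most $N$, with nonnegative coefficients. Changing the law of $\omega_z$ from $\mu_\e$ to $\mu_\e'$ cannot increase its expectation. Make this change at each of the finitely many relevant sites. Then let $\e\to0$ and $\eta\to0$. \qed

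\section{Upper bound by the GUE}\label{sec:upper}

\subsection{A zero temperature model}

Fix $m\ge2$, a time $T$ and a target $y\equiv T\pmod2$. Let $(\xi_{s,x})$ be independent Bernoulli variables of mean
\begin{equation}\label{eq:p}
p=\int\frac{mq}{1+(m-1)q}\,\mu(dq).
\end{equation}
Set $\hat Z(T,x)=\one_{x\ge y}$. For $s<T$, write $l=\hat Z(s+1,x-1)$ and $r=\hat Z(s+1,x+1)$, and set
\begin{equation}\label{eq:trop}
\hat Z(s,x)=\max\{l,\ \xi_{s,x}\,r,\ r/m\}.
\end{equation}
In this model a path follows the arrows $\xi$ at no cost, and may step to the right against an arrow at the price of a factor $1/m$.

By induction, $\hat Z(s,\cdot)$ is nondecreasing and takes values in $\{0,1,m^{-1},m^{-2},\dots\}$. In particular, at each site either $l=r$ or $l\le r/m$.

\begin{lemma}\label{lem:replace}
Let $Z=K_{0,T}(0,[y,\infty))$ and $\hat Z=\hat Z(0,0)$. For every $A>0$,
\[
\E\frac1{1+AZ}\ge\E\frac1{1+A\hat Z}.
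\]
\end{lemma}

\begin{proof}
The variable $Z$ is computed from the same terminal data by the recursion $(l,r)\mapsto(1-\omega)l+\omega r$. We replace this rule by \eqref{eq:trop} one site at a time, finishing row $s+1$ before starting row $s$. It suffices to show that no replacement increases the expectation.

Consider the site $(s,x)$ and condition on the variables at all other sites. The earlier rows still use the linear rule. So if $w$ is the value assigned to $(s,x)$, the denominator equals $a+gw$, where $a\ge1$ and $g\ge0$ are now fixed.

If $l=r$, both rules give $w=r$. Otherwise $l\le r/m$, and the two rules give respectively
\[
w\le\frac rm+\omega\Big(r-\frac rm\Big),\qquad w=\frac rm+\xi\Big(r-\frac rm\Big).
\]
After dividing the denominator by $a+gr/m$, it remains to prove that
\[
\E\frac1{1+u\omega}\ge\E\frac1{1+u\xi},\qquad\text{where } u=\frac{gr(1-1/m)}{a+gr/m}\le m-1 .
\]
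The function $u\mapsto(1+u)\omega/(1+u\omega)$ is nondecreasing. By \eqref{eq:p}, therefore,
\[
\E\frac1{1+u\omega}=1-\frac u{1+u}\,\E\frac{(1+u)\omega}{1+u\omega}\ge1-\frac{pu}{1+u}=\E\frac1{1+u\xi}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:levels}
Let $S_1,\dots,S_n$ be independent $\pm1$ random walks that step up with probability $p$. Then
\[
\P(\hat Z\ge m^{1-n})\le\P\big(\mathcal L_n[S](T)+2n\ge y\big),
\]
where the maximum in $\mathcal L_n$ is over integer times.
\end{lemma}

\begin{proof}
For $j\ge1$ let $D_j(s)=\min\{x:\hat Z(s,x)\ge m^{1-j}\}$, and put $D_0=+\infty$. Then $D_j\le D_{j-1}$ and $D_j(T)=y$. The rule \eqref{eq:trop} gives
\[
D_j(s)=\min\big\{D_j(s+1)+1-2\xi_{s,D_j(s+1)-1},\ D_{j-1}(s+1)-1\big\}.
\]
If $D_j(s+1)=D_{j-1}(s+1)$, the minimum equals the second term whatever the value of $\xi$. For such $j$ we may substitute a fresh independent Bernoulli variable. The remaining indices read $\xi$ at distinct sites.

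Hence $Y_j(k)=y-D_j(T-k)$ can be realized so that $Y_1=S_1$ and, for $j\ge2$, $Y_j(0)=0$ and
\[
Y_j(k+1)=\max\{Y_j(k)+S_j(k+1)-S_j(k),\ Y_{j-1}(k)+1\}.
\]
It follows that $Y_j(k)\le2+\max_{i\le k}\{Y_{j-1}(i)+S_j(k)-S_j(i)\}$. So $Y_n(T)\le\mathcal L_n[S](T)+2n$. Finally, $\hat Z\ge m^{1-n}$ if and only if $Y_n(T)\ge y$.
\end{proof}

\subsection{Proof of Theorem \ref{th:upper}}

We may assume that $\rho:=\sqrt{N/m^n}\le1$. For $u\ge0$ we have $\min(1,u)\le(1+\rho)\,u/(\rho+u)$. Apply this with $u=NZ$, and then use Lemma \ref{lem:replace} with $A=N/\rho$:
\[
\P(\mathcal M_N(T)\ge y)\le\E\min(1,NZ)\le(1+\rho)\,\E\frac{N\hat Z}{\rho+N\hat Z}.
\]
Either $\hat Z\ge m^{1-n}$ or $N\hat Z\le\rho^2$. Therefore
\[
\P(\mathcal M_N(T)\ge y)\le(1+\rho)\big(\P(\hat Z\ge m^{1-n})+\rho\big)\le\P(\hat Z\ge m^{1-n})+3\rho .
\]

Now take $\mu=\mu_\e$ and $T=\lfloor t/\e^2\rfloor$. Let $y$ be the least integer of the correct parity with $\e y>x$. By \eqref{eq:approx} and \eqref{eq:p},
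\[
\frac{2p-1}\e\to b:=2\int\frac{m-1}{1+(m-1)q}\,\nu(dq).
\]
The inequality $(1-q)^{m-1}\le(1+(m-1)q)^{-1}$ shows that this integrand is at most $\sum_{j=0}^{m-2}(1-q)^j$. Thus $b\le\beta(m)$. By Donsker's theorem and \eqref{eq:blpp}, $\e\mathcal L_n[S](T)$ converges in law to $\sqrt t\Lambda_n+bt$, which has a density. Lemma \ref{lem:levels} completes the proof. \qed

\begin{corollary}\label{cor:mean}
If $m^n\ge100N$, then $\E M_N(t)\le\beta(m)t+(2\sqrt n+4)\sqrt t$.
\end{corollary}

\begin{proof}
By Theorem \ref{th:upper} and \eqref{eq:guefacts}, $M_N(t)$ exceeds $\beta(m)t+(2\sqrt n+3)\sqrt t$ with probability at most $\frac19+\frac3{10}<\frac12$. By Lemma \ref{lem:conc}, its mean is within $\sqrt t$ of any median.
\end{proof}

\section{Nested samples and lower bounds}\label{sec:lower}

By Definition \ref{def:sticky},
\begin{equation}\label{eq:semimart}
M_N(t)=W_N(t)+\int_0^t\beta(k_N(s))\,ds,
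\end{equation}
where $W_N$ is a martingale. Tanaka's formula identifies $dW_N$ with $dX_i$, where $i$ is the least index attaining the maximum. So each $W_N$ is a standard Brownian motion, and
\begin{equation}\label{eq:cov}
d\langle W_N,W_{N'}\rangle=\one_{M_N=M_{N'}}\,dt .
\end{equation}
By exchangeability, given $k_N(s)=k$, the set of indices attaining $M_N(s)$ is a uniform $k$-subset of $\{1,\dots,N\}$. By concavity,
\begin{equation}\label{eq:concave}
\frac{\beta(k)}{\beta(L)}\ge\frac{k-1}{L-1}\qquad(1\le k\le L,\ L\ge2).
\end{equation}

\begin{lemma}\label{lem:two}
For $m\ge2$ we have $\E M_m(t)\ge\frac1{20}\min\{\sqrt t,\ t\beta(m)\}$. Moreover, $\E M_m(t)/t\to\beta(m)$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $V=W_m-X_1$. By \eqref{eq:cov}, $\langle V\rangle_t=2\int_0^t\one_{X_1<M_m}\,ds\le2t$. Hence $\E V_t^4\le12t^2$.

Since $M_m\ge X_1$, the integral in \eqref{eq:semimart} is at least the negative part of $V_t$. Thus $\E M_m(t)\ge\frac12\E|V_t|$. H\"older's inequality $\E V^2\le(\E|V|)^{2/3}(\E V^4)^{1/3}$ now gives
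\begin{equation}\label{eq:holder}
\E M_m(t)\ge\frac{(\E\langle V\rangle_t)^{3/2}}{7t}.
\end{equation}
By exchangeability and \eqref{eq:concave},
\[
\P(X_1(s)<M_m(s))=1-\frac{\E k_m(s)}m\ge\frac12\Big(1-\frac{\E\beta(k_m(s))}{\beta(m)}\Big).
\]
Integrating, $\E\langle V\rangle_t\ge t-\E M_m(t)/\beta(m)$. So either $\E M_m(t)\ge t\beta(m)/2$, or $\E\langle V\rangle_t\ge t/2$. In the second case \eqref{eq:holder} gives $\E M_m(t)\ge\sqrt t/20$.

For the last claim, \eqref{eq:holder} and $\E M_m(t)\le t\beta(m)$ give $\E\langle V\rangle_t=O(t^{4/3})$. Since $\P(k_m<m)\le m\,\P(X_1<M_m)$, the expected time in $[0,t]$ with $k_m<m$ is $o(t)$. Now use \eqref{eq:semimart}.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $L\ge2$ and $N_1,\dots,N_n\ge1$ be integers with $N_j\ge LN_{j-1}$, and let $b\ge0$. On an extension of the probability space there are variables $\Lambda\overset d=\Lambda_n$ and $\mathcal E\ge0$ such that
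\[
M_{N_n}(t)\ge bt+\sqrt t\,\Lambda-\mathcal E
\]
and
\[
\E\mathcal E\le6n\sqrt{\frac tL+\frac{\E M_{N_n}(t)}{\beta(L)}}+\sum_{j=1}^n\int_0^t\E\big(b-\beta(k_{N_j}(s))\big)_+ds .
\]
\end{proposition}

\begin{proof}
Write $Y_j=M_{N_j}$ and $U_j=W_{N_j}$. We have $Y_j\ge Y_{j-1}$, so for any $0=t_0\le\dots\le t_n=t$,
\[
Y_n(t)\ge\sum_j\big(Y_j(t_j)-Y_j(t_{j-1})\big).
\]
Together with \eqref{eq:semimart} this gives
\begin{equation}\label{eq:pathwise}
Y_n(t)\ge\mathcal L_n[U](t)+bt-\sum_j\int_0^t\big(b-\beta(k_{N_j}(s))\big)_+ds .
\end{equation}

The $U_j$ are correlated only when consecutive maxima coincide, and we show that this is rare. The equality $Y_j=Y_{j-1}$ means that one of the $k_{N_j}$ leading particles has index at most $N_{j-1}$. By exchangeability and \eqref{eq:concave},
\[
\P(Y_j(s)=Y_{j-1}(s))\le\E\min\Big(1,\frac{k_{N_j}(s)}L\Big)\le\frac1L+\frac{\E\beta(k_{N_j}(s))}{\beta(L)}.
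\]
So the expected time in $[0,t]$ with $Y_j=Y_{j-1}$ is at most $\sigma:=t/L+\E Y_n(t)/\beta(L)$.

Take Brownian motions $B_2',\dots,B_n'$ independent of each other and of the particles. Put $B_1=U_1$ and
\[
dB_j=\one_{Y_j>Y_{j-1}}\,dU_j+\one_{Y_j=Y_{j-1}}\,dB_j'\qquad(j\ge2).
\]
For $i<j$, the events $\{Y_j>Y_{j-1}\}$ and $\{Y_i=Y_j\}$ are disjoint. By \eqref{eq:cov} and L\'evy's characterization, $B_1,\dots,B_n$ are independent standard Brownian motions.

Doob's inequality gives $\E\sup_{[0,t]}|B_j-U_j|^2\le8\sigma$. Hence
\[
\E\big|\mathcal L_n[U](t)-\mathcal L_n[B](t)\big|\le2\sum_j\E\sup_{[0,t]}|B_j-U_j|\le6n\sqrt\sigma .
\]
The claim follows from \eqref{eq:pathwise} and \eqref{eq:blpp}.
\end{proof}

\section{Large deviations and growth of the maximum}\label{sec:ldp}

We will use the elementary bound $\E M_N(t)\le\sqrt{2t\log N}$, which holds because each $X_i(t)$ is Gaussian.

\subsection{Proof of Theorem \ref{th:order}}

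The variance bound is in Lemma \ref{lem:conc}.

\textbf{Step 1: upper bound.} Let $m$ be the largest integer in $[2,N]$ with $t\beta(m)\le\sqrt{t\log N/\log m}$. If there is none, then $\Psi\ge\sqrt{t\log N/\log2}$, and the elementary bound suffices. If $m=N$, then $\E M_N(t)\le t\beta(N)\le\Psi$.

In the remaining case, the terms $m$ and $m+1$ in the definition of $\Psi$ give
\[
\Psi\ge t\beta(m)\qquad\text{and}\qquad\Psi\ge\sqrt{\frac{t\log N}{2\log m}}.
\]
Apply Corollary \ref{cor:mean} with $n=\lceil\log(100N)/\log m\rceil$, which is at most $9\log N/\log m$.

\textbf{Step 2: lower bound.} Fix $2\le m\le N$. Put $r=\log N/\log m$ and $\alpha=\min\{t\beta(m),\sqrt{tr}\}$. By Lemma \ref{lem:two},
\[
\E M_N(t)\ge\E M_m(t)\ge\tfrac1{20}\min\{\sqrt t,\alpha\}.
\]
This is enough when $\alpha\le1120\sqrt t$.

Otherwise $r\ge24$. Let $\ell=\lfloor r/24\rfloor$, so that $\ell\ge r/48$, and use $\ell$ blocks of duration $t/\ell$ with $m$ particles each. Since $\E H_m\le3\log m$, Markov's inequality gives $\P(\sum_iH^{(i)}>\frac12\log N)\le\frac14$. Also $\P(H_N\le\frac12\log N)\le e^{-\sqrt N}\le\frac14$. So Lemmas \ref{lem:concat} and \ref{lem:two} yield
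\[
\E M_N(t)\ge\tfrac1{20}\min\{\sqrt{\ell t},\,t\beta(m)\}-4\sqrt t\ge\frac\alpha{140}-4\sqrt t\ge\frac\alpha{280}.\qed
\]

\subsection{Proof of Theorem \ref{th:ldp}}

\textbf{Step 1: convergence of the mean.} Call a finite family of pairs $(m_i,\tau_i)$ \emph{$c$-admissible} if $\sum_i\E H_{m_i}<c\sum_i\tau_i$. Define
\[
R(c)=\sup\frac{\sum_i\E M_{m_i}(\tau_i)}{\sum_i\tau_i},
\]
where the supremum is over $c$-admissible families. Clearly $R$ is nondecreasing. It is concave, because we can merge copies of two families in proportions approximating any given ratio of total durations.

Put $N_t=\lceil e^{ct}\rceil$. Repeat a $c$-admissible family $\lfloor t/\sum\tau_i\rfloor$ times. By the law of large numbers, Lemma \ref{lem:concat} applies for large $t$. Hence $\liminf\E M_{N_t}(t)/t\ge R(c)$. In particular $R(c)\le\sqrt{2c}$, so $R$ is finite and continuous, and $R(0+)=0$.

For any $c'>c$, the single pair $(N_t,t)$ is $c'$-admissible when $t$ is large. So $\limsup\E M_{N_t}(t)/t\le R(c')$. Thus $\E M_{N_t}(t)/t\to R(c)$.

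By \eqref{eq:semimart}, $R\le\beta(\infty)$. Every single pair $(m,\tau)$ is admissible for large $c$. Letting $\tau\to0$ in Lemma \ref{lem:two}, and then $m\to\infty$, gives $R(\infty)=\beta(\infty)$. By concavity, $R$ is strictly increasing on the set where $R<\beta(\infty)$. So $I$ is well defined, and it is continuous and increasing on $(0,\beta(\infty))$.

\textbf{Step 2: almost sure convergence.} Lemma \ref{lem:conc} gives convergence in $L^1$. With the Borel-Cantelli lemma it gives almost sure convergence along the integers. For $t\in[j,j+1]$,
\[
M_{N_j}(j)-O_j\le M_{N_t}(t)\le M_{N_{j+1}}(j+1)+O_j,
\]
where $O_j$ is the largest oscillation on $[j,j+1]$ of the first $N_{j+1}$ paths. For $\eta>0$ we have $\P(O_j>\eta j)\le4N_{j+1}e^{-\eta^2j^2/8}$, which is summable. So $M_{N_t}(t)/t\to R(c)$ almost surely.

\textbf{Step 3: the kernel.} By Fubini's theorem, for almost every $\mathsf P$, the convergence in Step 2 holds conditionally on $\mathsf P$, for all rational $c$. The conditional probability that $M_{N_t}(t)<vt$ equals $(1-\K_t([vt,\infty)))^{N_t}$. It tends to $0$ if $v<R(c)$ and to $1$ if $v>R(c)$.

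In the first case $\liminf N_t\K_t([vt,\infty))\ge1$. In the second case $N_t\K_t([vt,\infty))\to0$. Let $c$ tend to $I(v)$ from above and from below, or to infinity if $v>\beta(\infty)$. \qed

\subsection{Proof of Theorem \ref{th:sharp}}

(i) Put $c=t^{-1}\log N$ and fix $\eta\in(0,1)$. Since $t\ge1$, we have $\log N/\log c\to\infty$.

For the upper bound take $m=\lfloor c^{(1-\eta)/2a}\rfloor$ and $n=\lceil\log(100N)/\log m\rceil$. Then $\beta(m)=c^{(1-\eta)/2+o(1)}=o(\sqrt{c/\log c})$. Corollary \ref{cor:mean} gives
\[
\E M_N(t)\le(1+o(1))\,t\sqrt{\frac{8ac}{(1-\eta)\log c}}.
\]

For the lower bound fix an integer $n\ge2$, and put
\[
L=\lceil c^{(1+\eta)/2a}\rceil,\qquad\ell=\Big\lfloor\frac{\log N}{n\log L}\Big\rfloor,\qquad\tau=t/\ell .
\]
Then $\ell\to\infty$ and $\sqrt\tau\beta(L)\ge c^{\eta/2+o(1)}\to\infty$. Apply Proposition \ref{prop:lower} with $N_j=L^{j-1}$ and $b=0$. Either $\E M_{L^{n-1}}(\tau)\ge\sqrt\tau\,\E\Lambda_n$, or the error term in the proposition is $o(\sqrt\tau)$. In both cases
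\[
\E M_{L^{n-1}}(\tau)\ge\sqrt\tau\,(\E\Lambda_n-o(1)).
\]
A sum of $\ell$ independent copies of $H_{L^{n-1}}$ has mean at most $(1-\frac1n+o(1))\log N$ and variance at most $2\ell\le2\log N$. So Lemma \ref{lem:concat} applies, and
\[
\E M_N(t)\ge\sqrt{\ell t}\,(\E\Lambda_n-o(1))=\Big(\frac{\E\Lambda_n}{\sqrt n}-o(1)\Big)\,t\sqrt{\frac{2ac}{(1+\eta)\log c}}.
\]

Let $n\to\infty$ and $\eta\to0$. We obtain $\E M_N(t)\sim t\sqrt{8ac/\log c}$. This is much larger than $\sqrt t$, so Lemma \ref{lem:conc} gives convergence in $L^2$. The estimate is uniform in $t\ge1$. Hence $R(c)\sim\sqrt{8ac/\log c}$, and inverting gives the asymptotics of $I$.

(ii) Let $R_\lambda$ be the speed function of the uniform flow with parameter $\lambda$. For $\theta\le1$ we have $\psi_1(\theta)=\theta^{-2}+O(1)$ and $\psi_2(\theta)=-2\theta^{-3}+O(1)$, and both functions are bounded for $\theta\ge1$. So \eqref{eq:J} gives $J(x)=4x^3/27+O(x)$, and $R_\lambda(c)\sim(27\lambda c/4)^{1/3}$.

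For $\eta\in(0,\lambda)$ there is $\gamma<\infty$ such that, for all $k$,
\[
(\lambda-\eta)\sum_{j<k}\frac1j-\gamma\le\beta(k)\le(\lambda+\eta)\sum_{j<k}\frac1j+\gamma .
\]
Theorem \ref{th:compare} gives $R_{\lambda-\eta}-\gamma\le R\le R_{\lambda+\eta}+\gamma$. Let $c\to\infty$ and then $\eta\to0$. \qed

\section{Fluctuations of the maximum}\label{sec:fluct}

\subsection{Convergence to GUE laws}

\begin{proof}[Proof of Theorem \ref{th:gue}]
The distribution functions of $n^{1/6}(\Lambda_n-2\sqrt n)$ are continuous and converge to a continuous limit, so they are uniformly equicontinuous. Shifts of size $o(n^{-1/6})$ are therefore negligible. Theorem \ref{th:upper} gives, uniformly in $x$,
\[
\P(M_N(t)>x\sqrt t)\le\P(\Lambda_n>x)+o(1).
\]

For the reverse inequality, Corollary \ref{cor:mean} gives $\E M_N(t)=O(\sqrt{nt})$. By \eqref{eq:concave}, $\beta(L)\le L\beta(2)\le L\beta(m)$. So $1/L\le\beta(m)/\beta(L)=o(n^{-3})$. Apply Proposition \ref{prop:lower} with $N_j=L^{j-1}$ and $b=0$. It gives $M_N(t)\ge\sqrt t\Lambda-\mathcal E$, with
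\[
\frac{\E\mathcal E}{\sqrt t}\le6n\sqrt{\frac1L+\frac{O(\sqrt n)}{\sqrt t\beta(L)}}=o(n^{-1/4}).
\]
By Markov's inequality, $n^{1/6}\mathcal E/\sqrt t\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gue}]
Let $\rho=\min(s-n+1,\,n-s)$, which is a positive constant in both cases. Put
\[
w=\delta^{-\rho/2n},\qquad m=\lceil(\delta w)^{-1/a}\rceil,\qquad L=\lfloor(w/\delta)^{1/a}\rfloor .
\]
In both cases $w/n^3\to\infty$. For small $\delta$,
\[
L^{n-1}\le\delta^{-(n-1+\rho/2)/a}\le N,\qquad N/m^n\le\delta^{\rho/2a}.
\]
Since $\sqrt t\beta=\delta\beta_{\nu_0}$, we also have $\sqrt t\beta(m)\asymp1/w$ and $\sqrt t\beta(L)\asymp w$. So Theorem \ref{th:gue} applies.
\end{proof}

\subsection{Gaussian fluctuations}

\begin{proof}[Proof of Theorem \ref{th:fail}(i)]
By \eqref{eq:semimart}, $M_N(t)\le W_N(t)+\beta(\infty)t$. It remains to prove a matching stochastic lower bound.

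Moving the mass of $\nu(dq)/q$ from $(\frac12,1]$ to the point $\frac12$ does not increase $\beta$ and leaves $\beta(\infty)$ unchanged. By Theorem \ref{th:compare} we may thus assume that $\nu$ is carried by $(0,\frac12]$. Take for $\mu_\e$ the measure $\e\nu(dq)/(q(1-q))$, completed by atoms at $0$ and $1$ to a probability measure of mean $\frac12$.

Let $r$ be the path from the origin that steps right unless $\omega=0$. It is a random walk with $\P(\omega>0)=\frac12+\frac\e2\beta(\infty)$. So it rescales to a Brownian motion with drift $\beta(\infty)$. No walker can pass to its right.

Consider a block of $T\le\lceil\e^{-2}\rceil$ steps. Call a site $z=(s,r(s))$ with $s<T$ \emph{relevant} if $0<\omega_z<1$ and the following holds: the path from $(s+1,r(s)-1)$ that steps left unless $\omega=1$ stays strictly to the left of $r$ up to time $T$. This is the discrete form of the relevant separation points of \cite{SSS14}. A walker that leaves $r$ at a site that is not relevant is forced to return to $r$ by time $T$. A backward induction therefore gives
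\[
K_{0,T}(0,\{r(T)\})\ge\prod_{z\text{ relevant}}\omega_z .
\]
Until they meet, the two paths are independent walks with step probabilities $\frac12+O(\e)$. So they avoid each other for $j\le T$ steps with probability at most $C/\sqrt{j+1}$. This event is independent of $\omega_z$. By hypothesis, $\E[\,|\log\omega|;\,0<\omega<1]\le C\e$. Hence
\[
\E\big[-\log K_{0,T}(0,\{r(T)\})\big]\le C\e\sum_{j=1}^Tj^{-1/2}\le C_1,
\]
where $C_1$ does not depend on $\e$.

Now let $T=\lfloor t/\e^2\rfloor$. Divide $[0,T]$ into at most $t$ blocks of $\lceil\e^{-2}\rceil$ steps and one shorter block. Then $-\log K_{0,T}(0,\{r(T)\})$ is at most a sum of independent nonnegative variables of mean at most $C_1$, and those from the full blocks are identically distributed. Along a sequence $\e\to0$, chosen independently of $t$, their common law converges to the law of a variable $G$ with $\E G\le C_1$.

By \eqref{eq:quantile}, the maximum equals $r(T)$ whenever $H_N$ exceeds this sum. Fix $c>C_1$ and $N=\lceil e^{ct}\rceil$. Use the law of large numbers for $G$, and Markov's inequality for the shorter block. The probability that $H_N$ does not exceed the sum then tends to $0$, when first $\e\to0$ and then $t\to\infty$. Thus, for a standard Brownian motion $B$ and every $x$,
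\[
\P(M_N(t)\ge x)\ge\P(B_t+\beta(\infty)t>x)-o(1),
\]
with an error that does not depend on $x$.
\end{proof}

\subsection{A flow with no limit law}

We first show that, for most sample sizes, the leading cluster is large most of the time.

\begin{lemma}\label{lem:pigeon}
Suppose that $\beta(N)\le B$, and let $K\ge1$ be an integer. Then
\[
\sum_{l:\ 4K\le2^l\le N}\ \int_0^1\P(k_{2^l}(s)\le K)\,ds\le4^K(2+2B^2).
\]
\end{lemma}

\begin{proof}
Let $D_l=M_{2^l}-M_{2^{l-1}}\ge0$. By \eqref{eq:semimart} and \eqref{eq:cov}, its drift is bounded by $B$ in absolute value, and its quadratic variation has rate $2\cdot\one_{D_l>0}$. It\^o's formula for $D_l^2$ gives
\[
2\int_0^1\P(D_l(s)>0)\,ds\le\E D_l(1)^2+2B\int_0^1\E D_l(s)\,ds .
\]
Sum over $l\ge1$ with $2^l\le N$. The process $D=M_N-X_1$ satisfies $\sum_lD_l\le D$ and $\sum_lD_l^2\le D^2$. Also $\E D(1)^2\le4+2B^2$ and $\E D(s)\le Bs$. Hence
\[
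\sum_l\int_0^1\P(D_l(s)>0)\,ds\le2+2B^2 .
\]
If $2^l\ge4K$, then given $k_{2^l}(s)\le K$, all leading particles have index above $2^{l-1}$ with probability at least $4^{-K}$. On that event $D_l(s)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fail}(ii)]
Let $(n_i)$ list each positive integer infinitely often, and put $\eta_i=1/(in_i)$. We take
\[
\nu=\sum_i\tfrac12\Delta_iq_i\,\delta_{q_i},\qquad\text{so that}\qquad\beta(k)=\sum_i\Delta_i\big(1-(1-q_i)^{k-1}\big).
\]
The numbers $\Delta_i\ge1$ and $q_i\in(0,1)$ are chosen inductively, first $\Delta_i$ large and then $q_i$ small. We always require $\Delta_jq_j\le2^{-j}\eta_iq_i^{n_i+1}$ for $i<j$. This makes $\nu$ finite, while $\beta(\infty)=\sum\Delta_i=\infty$.

At stage $i$ we drop the index and put $b=\sum_{j<i}\Delta_j$. There is an integer $K$, depending only on the earlier stages, such that
\begin{equation}\label{eq:stage}
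\beta(k)\ge b-\eta\quad(k\ge K),\qquad\beta(k)\le b+\Delta\min(1,kq)+\eta\quad(k\le q^{-n-1}).
\end{equation}
Put $N=\lfloor q^{-(n-1/2)}\rfloor$, $m=\lceil q^{-(1-1/4n)}\rceil$ and $L=\lceil1/q\rceil$. For small $q$ we have $\beta(m)\le b+2\eta$, $\beta(L)\ge\Delta/2$ and $N/m^n\le q^{1/4}$. Theorem \ref{th:upper} and Corollary \ref{cor:mean} give
\begin{equation}\label{eq:stageupper}
\P(M_N(1)>b+2\eta+x)\le\P(\Lambda_n>x)+3q^{1/8},\qquad\E M_N(1)\le b+2\sqrt n+6 .
\end{equation}

Let $l_0=\lceil\log_2L\rceil$ and $l_1=\lfloor(\log_2q^{-1})/8n\rfloor$. For $l_1<l\le2l_1$ consider the sample sizes $N_j=2^{(j-1)l_0+l}$, $1\le j\le n$. For small $q$ they lie in $[4K,N]$, and $N_j\ge LN_{j-1}$. Lemma \ref{lem:pigeon}, with $B=b+\Delta+1$, shows that for some choice of $l$,
\[
\sum_{j=1}^n\int_0^1\P(k_{N_j}(s)\le K)\,ds\le\frac{n4^K(2+2B^2)}{l_1}.
\]
By Proposition \ref{prop:lower} and \eqref{eq:stage}, we get $M_N(1)\ge b+\Lambda-\mathcal E$, where
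\[
\E\mathcal E\le6n\sqrt{q+\frac{2(b+2\sqrt n+6)}\Delta}+n\eta+\frac{bn4^K(2+2B^2)}{l_1}.
\]
Choose $\Delta$ large and then $q$ small, so that $\E\mathcal E\le3/i$ and $q\le1/i$.

Together with \eqref{eq:stageupper}, this shows that $M_N(1)-b$ converges in law to $\Lambda_n$ along the stages with $n_i=n$. A diagonal argument, using the convergence of $n^{1/6}(\Lambda_n-2\sqrt n)$, gives the limit $F_{\rm GUE}$.
\end{proof}

\end{document}
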